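\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\let\epsilon=\varepsilon
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Dirac points and flat bands for arbitrary in-plane fields]
{Dirac points and flat bands of twisted bilayer graphene in an arbitrary in-plane field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the chiral model of twisted bilayer graphene with coupling $\alpha$ and a constant
in-plane magnetic field $B$ of any strength. For every tunnelling potential we show that flat
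bands at zero energy occur only for a discrete set of $(\alpha,B)\in\CC^2$, and that otherwise
there are exactly two Dirac points. Hence a small field destroys the flat band at every magic
angle. Becker and Zworski proved this for simple magic angles satisfying a non-degeneracy
condition. At any magic angle the Dirac points converge, as $B\to0$, either to $\Gamma$ or to
$K,K'$. We verify the non-degeneracy condition at the first magic angle of the
Bistritzer--MacDonald potential and show that it fails for some other potentials. The
exceptional set is really there: the Bistritzer--MacDonald potential has flat bands at
infinitely many complex $(\alpha,B)$ with $B\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

The chiral model of twisted bilayer graphene, due to Tarnopolsky--Kruchkov--Vishwanath
\cite{TKV}, has a flat band at zero energy for a discrete set of \emph{magic} values of a
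parameter $\alpha$, the rescaled inverse of the twisting angle. See
\cite{BEWZ,WL,BHZ1,BHZ2,BHZ3} and the survey \cite{Zw} for the mathematical theory. A magnetic
field parallel to the layers adds a second parameter $B\in\CC$, as in
Kwan--Parameswaran--Sondhi \cite{KPS} and Qin--MacDonald \cite{QM}.

Our starting point is a theorem of Becker--Zworski \cite[Theorem 2]{BZ}. It assumes that the
magic value $\underline\alpha$ is \emph{simple} and that an integral $g_0(\underline\alpha)$,
see \eqref{eq:g0}, is not zero. It concludes that there are exactly two Dirac points for
$\alpha$ near $\underline\alpha$ and small $B\ne0$, and that they are close to the $\Gamma$
point when $|\alpha-\underline\alpha|\ll|B|$. The condition $g_0\ne0$ was supported there by
numerical evidence. We prove the following.

\begin{itemize}
\item The first conclusion needs neither assumption. It holds for all $(\alpha,B)$, small or
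not, outside a discrete subset of $\CC^2$ (Theorem \ref{t:1}).

\smallskip
\item At every magic angle the Dirac points tend either to $\Gamma$ or to $K,K'$ as $B\to0$.
For simple magic angles the second conclusion of \cite{BZ} holds if and only if $g_0\neq0$
(Theorem \ref{t:2}).

\smallskip
\item One might hope that \emph{every} non-zero field destroys flat bands. This is false, even
for the Bistritzer--MacDonald potential, which has infinitely many exceptions in $\CC^2$
(Theorem \ref{t:3}).

\smallskip
\item At the first magic angle of that potential $g_0\neq0$. For other potentials $g_0$ can
vanish, and flat bands can occur at real $\alpha$ and real $B\neq0$ (Theorem \ref{t:4}).
\end{itemize}

Flat bands have been related to holomorphic bundles over the torus by Popov--Milekhin \cite{PM}
and Iugov--Nekrasov \cite{IN}, and the number of parameters needed to flatten a band was studied
by Sheffer--Queiroz--Stern \cite{SQS}. From that point of view, and given Atiyah's
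classification \cite{At}, one expects flat bands in complex codimension two for a
\emph{generic} family. Theorem \ref{t:1} says that the in-plane field always achieves this. The
situation is different for non-chiral tunnelling: Huang--Stubbs \cite{HS} found perturbations
of that type which preserve flat bands at all coupling strengths.

The model and the results are presented in \S\ref{s:res}, and \S\ref{s:rev} collects known
facts about simple magic angles. In \S\ref{s:gr} we combine Grushin problems with an estimate
for \emph{large} fields to prove Theorems \ref{t:1} and \ref{t:2}. In \S\ref{s:tr} we derive a
trace formula for the set of flat bands. The remaining two theorems are proved in
\S\ref{s:pf}.

\section{In-plane fields of arbitrary strength}
\label{s:res}

We use the model of \cite[\S2]{BZ}, with $z$ dilated by $\frac43\pi$ so that $K=1$. This
rescales $B$ and $k$ and leaves $\alpha$ unchanged. Thus, with $\omega=e^{2\pi i/3}$,
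\[
\Lambda=\tfrac43\pi\,\ZZ[\omega],\qquad \Lambda^*=i\sqrt3\,\ZZ[\omega],\qquad K=1,\qquad
M=\tfrac32,\qquad \mathcal K_0=\{K,-K\}+\Lambda^*.
\]
Note that $\omega K\equiv K$ and $3K\equiv2M\equiv0$ modulo $\Lambda^*$. The $\Gamma$ point is
$0$ and $K'=-K$. We write
\[
e_p(z)=e^{i\Real(z\bar p)},\qquad \check f(z)=f(-z),\qquad
\mathscr Mf(z)=\overline{f(-\bar z)},
\]
so that $2D_{\bar z}e_p=pe_p$, where $D_{\bar z}=-i\partial_{\bar z}$. A \emph{potential} is a
function $U\in C^\infty(\CC)$ with
\begin{equation}\label{eq:U}
U(z+\gamma)=e_K(\gamma)U(z),\ \ \gamma\in\Lambda,\qquad U(\omega z)=\omega U(z),\qquad
\mathscr MU=-U.
\end{equation}
The Bistritzer--MacDonald potential is $U_{\rm BM}=-i\sum_{\ell=0}^2\omega^\ell e_{\omega^\ell}$.
Put
\[
D_B(\alpha)=2D_{\bar z}+\alpha V+B\sigma_3,\qquad
V=\begin{pmatrix}0&U\\ \check U&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
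\]
This operator acts on the space $L^2_0$ of $(u_1,u_2)\in L^2(\CC/3\Lambda;\CC^2)$ for which
$u_1$ has frequencies in $-K+\Lambda^*$ and $u_2$ has frequencies in $K+\Lambda^*$. Its domain
is $H^1\cap L^2_0$, and $D_B(\alpha)-k$ is Fredholm of index $0$. The Bloch Hamiltonian
\[
\begin{pmatrix}0&D_B(\alpha)^*-\bar k\\ D_B(\alpha)-k&0\end{pmatrix}
\]
has a zero mode exactly when $k\in\Spec D_B(\alpha)$. That spectrum is $\Lambda^*$-periodic.
It is either discrete, in which case its elements are the \emph{Dirac points}, or all of $\CC$,
in which case there is a \emph{flat band}. We define
\[
\mathcal F=\{(\alpha,B)\in\CC^2:\Spec D_B(\alpha)=\CC\},\qquad
\mathcal A=\{\alpha:(\alpha,0)\in\mathcal F\}.
\]
The elements of $\mathcal A$ are the magic $\alpha$'s. Let $\wp,\zeta,\sigma$ be the
Weierstrass functions of $\Lambda^*$. We have $\wp(\omega k)=\omega\wp(k)$, so the zeros of
$\wp$ are the points of $\mathcal K_0$, and they are simple.

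\begin{theo}\label{t:1}
For every potential, $\mathcal F$ is a closed discrete subset of $\CC^2$ on which
$1+|B|\le C|\alpha|^2$. It is the set of common zeros of two entire functions $P,Q$ with
\begin{equation}\label{eq:PQ}
P(\alpha,\omega B)=\omega P(\alpha,B),\qquad Q(\alpha,\omega B)=Q(\alpha,B),
\end{equation}
and for $(\alpha,B)\notin\mathcal F$,
\begin{equation}\label{eq:wp}
\Spec D_B(\alpha)=\{k:\wp(k)=P(\alpha,B)/Q(\alpha,B)\},
\end{equation}
with agreement of algebraic multiplicities. In particular there are then exactly two Dirac
points modulo $\Lambda^*$, counted with multiplicity.
\end{theo}

\noindent{\bf Remarks.} 1. Only finitely many points of $\mathcal F$ have $|\alpha|\le R$.
Hence there is $\delta(R)>0$ such that there are exactly two Dirac points whenever
$|\alpha|\le R$ and $0<|B|<\delta(R)$. Also, for $B$ outside a countable set there is no flat
band at any $\alpha$.

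\noindent 2. For real $(\alpha,B)\notin\mathcal F$, \eqref{eq:wp} and \eqref{eq:sym} show that
Dirac points satisfy $\bar k\equiv\pm k$ modulo $\Lambda^*$. So the confinement to a
rectangular grid in \cite[Theorem 3]{BZ} holds for real fields of any size.

\medskip

As in \cite{BZ}, $\underline\alpha\in\mathcal A$ is called \emph{simple} if
$1/\underline\alpha$ is an algebraically simple eigenvalue of $T_k=(2D_{\bar z}-k)^{-1}V$,
$k\notin\mathcal K_0$. Then $\ker D_0(\underline\alpha)$ is spanned by a single
$u_0=(\psi,\varphi)$, and we put
\begin{equation}\label{eq:g0}
g_0(\underline\alpha)=\int_{\CC/\Lambda}\wp_\Lambda\,\psi\,\varphi\,dm,
\end{equation}
where $\wp_\Lambda$ is the Weierstrass function of $\Lambda$. Up to a non-zero factor this is
the constant $g_0$ of \cite{BZ}, see \S\ref{s:rev}. Below, $d$ is the Euclidean distance.

\begin{theo}\label{t:2}
Let $\underline\alpha\in\mathcal A$ be arbitrary, and let $\nu$ be the order of vanishing of
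$B\mapsto(P,Q)(\underline\alpha,B)$ at $B=0$. Then
\[
\min_k\dim\ker(D_0(\underline\alpha)-k)\le\nu<\infty,\qquad \nu\not\equiv2\bmod3 .
\]
There are $C,\delta>0$ such that for $0<|B|<\delta$, $|\alpha-\underline\alpha|<\delta$ and
$k\in\Spec D_B(\alpha)$,
\begin{equation}\label{eq:dich}
\begin{aligned}
d(k,\Lambda^*)^2&\le C\big(|B|^2+|\alpha-\underline\alpha|\,|B|^{-\nu}\big)
&&\text{if }\nu\equiv1\bmod3,\\
d(k,\mathcal K_0)&\le C\big(|B|+|\alpha-\underline\alpha|\,|B|^{-\nu}\big)
&&\text{if }\nu\equiv0\bmod3.
\end{aligned}
\end{equation}
If $\underline\alpha$ is simple, then $\nu=1$ if and only if $g_0(\underline\alpha)\ne0$. If it
is simple and $g_0(\underline\alpha)=0$, then in addition
\begin{equation}\label{eq:stay}
|\alpha-\underline\alpha|\ge C|B|^3\ \Longrightarrow\ d(k,\mathcal K_0)\le C|B|.
\end{equation}
\end{theo}

\noindent{\bf Remarks.} 1. For $\nu=1$, \eqref{eq:dich} is a quantitative form of the second
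conclusion of \cite[Theorem 2]{BZ}. Taking $\alpha=\underline\alpha+|B|^2$ in \eqref{eq:stay}
shows that this conclusion is false when $g_0=0$.

\noindent 2. At a double magic angle $\nu\ge3$, and the smallest possible value sends the
Dirac points to $K,K'$. This agrees with the numerical observation in \cite[Figure 1]{BZ}.

\medskip

The next result shows that ``discrete'' in Theorem \ref{t:1} cannot be replaced by ``contained
in $\{B=0\}$'', even after finitely many points are discarded.

\begin{theo}\label{t:3}
For $U=U_{\rm BM}$ the set $\{(\alpha,B)\in\mathcal F:B\neq0\}$ is infinite. Moreover
$|B|\le C|\alpha|$ on $\mathcal F$, and $\mathcal F$ has $\mathcal O(R^4\log R)$ points with
$|\alpha|\le R$, as $R\to\infty$.
\end{theo}

The potential $U_{\rm BM}$ has a first positive magic value $\alpha_*$ \cite{WL}. It is simple
and lies in $(0.583,0.589)$ \cite[Theorem 3]{BHZ1}. These computer-assisted results are used
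only in our last theorem.

\begin{theo}\label{t:4}
{\rm(i)} For $U=U_{\rm BM}$ we have $g_0(\alpha_*)\neq0$.

{\rm(ii)} Some trigonometric polynomial satisfying \eqref{eq:U} has a simple real magic
$\underline\alpha$ with $g_0(\underline\alpha)=0$.

{\rm(iii)} For every sufficiently small real $B\ne0$, some trigonometric polynomial satisfying
\eqref{eq:U} has $(\alpha,B)\in\mathcal F$ for a real $\alpha$.
\end{theo}

\noindent{\bf Remark.} Two questions about $U_{\rm BM}$ are not settled here: whether any of
the points in Theorem \ref{t:3} has real $\alpha$, and whether $g_0\ne0$ at its higher simple
magic angles.

\section{Review of simple magic angles}
\label{s:rev}

\subsection{Symmetries}
Let $\mathscr Eu=(-\check u_2,\check u_1)$ and $\Omega u(z)=u(\omega z)$. As in
\cite[proof of Theorem 1]{BZ}, \eqref{eq:U} gives
\begin{equation}\label{eq:sym}
\begin{aligned}
\mathscr ED_B(\alpha)\mathscr E^{-1}&=-D_B(\alpha),\qquad&
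\Omega D_{\omega B}(\alpha)\Omega^{-1}&=\omega D_B(\alpha),\\
\sigma_3D_B(\alpha)\sigma_3&=D_B(-\alpha),&
\mathscr MD_B(\alpha)\mathscr M&=D_{\bar B}(-\bar\alpha).
\end{aligned}
\end{equation}
Since $V$ and $\sigma_3$ are traceless, $D_B(\alpha)$ is antisymmetric for the non-degenerate
bilinear form
\[
[u,v]=\int_{\CC/\Lambda}(u_1v_2-u_2v_1)\,dm .
\]

\subsection{Bloch functions}
Let $\underline\alpha$ be simple. We use the following facts from
\cite[Propositions 3.5, 3.6]{BZ}, which are based on \cite[Theorems 2, 3]{BHZ2}. For every $k$
the kernel of $D_0(\underline\alpha)-k$ is spanned by one function $u_k$, and
\begin{equation}\label{eq:u0}
u_0(\omega z)=\omega u_0(z),\qquad u_0(z)\ne0\ \text{ for }z\notin\Lambda,\qquad
u_0=z\tilde u,\ \ \tilde u\in C^\infty,\ \ \tilde u(0)\ne0 .
\end{equation}
For $k\notin\Lambda^*$ the theta function argument of \cite{TKV}, see \cite[Lemma 3.4]{BZ},
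allows us to take $u_k=\phi_ku_0$. Here $\phi_k$ is the $\Lambda$-periodic solution of
$(2D_{\bar z}-k)\phi_k=0$ on $\CC\setminus\Lambda$ with $z\phi_k(z)\to1$ as $z\to0$.

The product $\phi_k\phi_{-k}$ is elliptic, so it equals $\wp_\Lambda$ plus a constant. Also
$\int\psi\varphi\,dm=0$ by \eqref{eq:u0}. Therefore
\begin{equation}\label{eq:G}
[\sigma_3u_k,u_{-k}]=2\int_{\CC/\Lambda}\phi_k\phi_{-k}\,\psi\varphi\,dm
=2g_0(\underline\alpha),\qquad k\notin\Lambda^*.
\end{equation}
The theta quotient used to define $g_0$ in \cite[\S4.1]{BZ} has the form $c\wp_\Lambda+c'$ with
$c\ne0$, so the two definitions agree up to a non-zero factor.

\section{Grushin problems and proofs of Theorems \ref{t:1} and \ref{t:2}}
\label{s:gr}

\subsection{Local determinants}
Fix a point $(\alpha,B,k)$ and let $m=\dim\ker(D_B(\alpha)-k)$. Near that point a well-posed
Grushin problem \cite{SZ} provides a holomorphic $m\times m$ matrix $E_{-+}(\alpha,B,k)$. It
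vanishes at the base point, and it is invertible exactly when $D_B(\alpha)-k$ is. (For $m=0$
we put $\det E_{-+}=1$.)

By the trace formula of \cite[\S4]{SZ}, the order of an isolated zero of
$k\mapsto\det E_{-+}$ is the algebraic multiplicity of the eigenvalue. In the same way, for
$B=0$ and $k\notin\mathcal K_0$ the order of a zero of $\alpha\mapsto\det E_{-+}$ is the
algebraic multiplicity of $-1/\alpha$ for $T_k$. This is also the multiplicity of $1/\alpha$,
since $\sigma_3T_k\sigma_3=-T_k$.

It follows that the sets
\[
\mathcal C_k=\{(\alpha,B):k\in\Spec D_B(\alpha)\}
\quad\text{and}\quad \mathcal F=\bigcap_k\mathcal C_k
\]
are analytic subsets of $\CC^2$. A curve contained in $\mathcal F$ cannot be excluded by local
considerations. We exclude it by looking at large $B$.

\begin{lemm}\label{l:disc}
We have $1+|B|\le C|\alpha|^2$ on $\mathcal F$, and $\mathcal F$ is discrete.
\end{lemm}

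\begin{proof}
Given $B$, choose $k$ at distance at least $c$ from $\Spec D_B(0)=\pm(B-K)+\Lambda^*$, where
$c>0$ is an absolute constant. The operators $R_\pm=(2D_{\bar z}\pm B-k)^{-1}$, acting on the
first and second component respectively, have norm at most $1/c$. From
$R_+^{-1}U-UR_-^{-1}=2BU+(2D_{\bar z}U)$ we get
\[
2B\,R_+UR_-=UR_--R_+U-R_+(2D_{\bar z}U)R_- .
\]
Hence $\|R_+UR_-\check U\|\le C/(1+|B|)$. If $(D_B(\alpha)-k)u=0$ and $u\ne0$, then $u_1\neq0$
and $u_1=\alpha^2R_+UR_-\check Uu_1$. This proves the inequality.

The inequality shows that the projection $\mathcal F\ni(\alpha,B)\mapsto\alpha$ is proper and
omits $0$. By Remmert's proper mapping theorem \cite{GR} its image is an analytic subset of
$\CC$, and hence is discrete. The fibres are compact analytic subsets of $\CC$, so they are
finite.
\end{proof}

\subsection{The equation for Dirac points}

\begin{proof}[Proof of Theorem \ref{t:1}]
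On the connected set $\CC^2\setminus\mathcal F$ the eigenvalues define a divisor on
$\CC/\Lambda^*$. It varies continuously, by Rouch\'e's theorem applied to $\det E_{-+}$. At
$\alpha=0$ it consists of the two points $\pm(B-K)$, so it always consists of two points
$k_1,k_2$. By \eqref{eq:sym} it is invariant under $k\mapsto-k$, which gives
$2(k_1+k_2)\equiv0$. By continuity $k_1+k_2\equiv0$. Thus the divisor is the fibre of $\wp$
over
\[
w(\alpha,B):=\wp(k_1)=\wp(k_2)\in\CC\cup\{\infty\}.
\]
The map $w$ is holomorphic. Indeed, near a point where $w\ne c$, the function
$2(w-c)^{-1}=\sum_j(\wp(k_j)-c)^{-1}$ is given by contour integrals of
$(\wp-c)^{-1}\partial_k\log\det E_{-+}$.

By Levi's extension theorem \cite{GR}, $w$ is meromorphic on $\CC^2$. The second Cousin problem
is solvable on $\CC^2$, so $w=P/Q$ with $P,Q$ entire and coprime at every point. They have no
common zeros outside $\mathcal F$, and \eqref{eq:wp} holds.

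Away from $\mathcal F\times\CC$, the functions $\det E_{-+}$ and $\sigma(k)^2(Q\wp(k)-P)$ have
the same zeros in $k$, with the same multiplicities. By the Weierstrass preparation theorem
their quotient and its reciprocal are holomorphic there. Both extend across
$\mathcal F\times\CC$, which has codimension two. Hence, near every point of $\CC^3$,
\begin{equation}\label{eq:det}
\det E_{-+}(\alpha,B,k)=e(\alpha,B,k)\,\sigma(k)^2\big(Q(\alpha,B)\wp(k)-P(\alpha,B)\big),
\end{equation}
with $e$ holomorphic and nowhere zero. On $\mathcal F$ the left side vanishes for every $k$, so
$P=Q=0$ there.

It remains to arrange \eqref{eq:PQ}. By \eqref{eq:sym},
$w(\alpha,\omega B)=\omega w(\alpha,B)$, so $Q(\alpha,\omega B)=e^{h(\alpha,B)}Q(\alpha,B)$
with $h$ entire. Since $w(0,0)=0$ we have $Q(0,0)\neq0$, and we can take $h(0,0)=0$. Then
$\sum_{j=0}^2h(\alpha,\omega^jB)=0$. Multiplying $P$ and $Q$ by
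$\exp(\frac23h(\alpha,B)+\frac13h(\alpha,\omega B))$ gives \eqref{eq:PQ}.
\end{proof}

\subsection{Small fields}
By \eqref{eq:PQ}, $P(\alpha,0)\equiv0$. So \eqref{eq:det} shows that
\begin{equation}\label{eq:simple}
\underline\alpha\in\mathcal A\text{ is simple}\iff
\partial_\alpha Q(\underline\alpha,0)\ne0 .
\end{equation}
Suppose that $\ker(D_0(\underline\alpha)\mp k)=\CC u_{\pm k}$. The functional
$[\,\cdot\,,u_{-k}]$ annihilates the range of $D_0(\underline\alpha)-k$. First order
perturbation theory at $(\underline\alpha,0)$, with $k$ fixed, then gives
\begin{equation}\label{eq:dE}
dE_{-+}=c\big([Vu_k,u_{-k}]\,d\alpha+[\sigma_3u_k,u_{-k}]\,dB\big),\qquad c\neq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:2}]
Since $\mathcal F$ is discrete, $\nu<\infty$. If all the kernels have dimension at least $m$,
then $\det E_{-+}(\underline\alpha,B,k)=\mathcal O(B^m)$ for every $k$, and \eqref{eq:det}
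gives $\nu\ge m$. By \eqref{eq:PQ}, $P$ contains only the powers $B^{3j+1}$ and $Q$ only the
powers $B^{3j}$. Hence $\nu\not\equiv2\bmod 3$.

Put $t=|\alpha-\underline\alpha||B|^{-\nu}$. The left sides of \eqref{eq:dich} are bounded, so
we may assume that $t$ is small. If $\nu\equiv1$, then $|P|\ge|B|^\nu/C$ and
$|Q|\le C|B|^\nu(|B|^2+t)$. If $\nu\equiv0$, then $|Q|\ge|B|^\nu/C$ and
$|P|\le C|B|^\nu(|B|+t)$. Now \eqref{eq:dich} follows from \eqref{eq:wp} and
\[
d(k,\Lambda^*)^2\le C|\wp(k)|^{-1},\qquad d(k,\mathcal K_0)\le C|\wp(k)| .
\]

Let $\underline\alpha$ be simple. Since $\partial_BQ(\underline\alpha,0)=0$, formulas
\eqref{eq:det}, \eqref{eq:dE} and \eqref{eq:G} show that $\partial_BP(\underline\alpha,0)$ is
a non-zero multiple of $g_0$. So $\nu=1$ if and only if $g_0\ne0$. If $g_0=0$, then
$|P|\le C|B|(|\alpha-\underline\alpha|+|B|^3)$. By \eqref{eq:simple},
$|Q|\ge|\alpha-\underline\alpha|/C-C|B|^3$. This gives \eqref{eq:stay}.
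\end{proof}

\section{A trace formula}
\label{s:tr}

In this section $U=U_{\rm BM}$. Sums of negative powers of magic $\alpha$'s were computed in
\cite{BEWZ,BHZ1} as traces of powers of $T_k$. We need similar sums over $\mathcal F$. By
Theorem \ref{t:1},
\begin{equation}\label{eq:int}
\mathcal F=\mathcal C_k\cap\mathcal C_{k'}\qquad\text{if }k'\not\equiv\pm k\bmod\Lambda^*,
\end{equation}
and we obtain the sums from resultants of these two curves. The curve $\mathcal C_k$ meets
$\{\alpha=0\}$ at the points $B\in X_k:=\{K+k,K-k\}+\Lambda^*$.

\subsection{Strong fields}

\begin{lemm}\label{l:cone}
There are $c,L_0>0$ with the following property. For $L\ge L_0$ there is a holomorphic function
$\kappa$ on $W_L=\{|\alpha|<cL,\ L<|B|<4L\}$ such that $\kappa(0,B)=B$, $|\kappa-B|\le L/2$,
and, for every $k$,
\[
(\alpha,B)\in W_L\cap\mathcal C_k\ \Longrightarrow\ d(\kappa(\alpha,B),X_k)<e^{-L/2}.
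\]
Consequently $|B|\le C_0|\alpha|$ on $\mathcal F$, for some $C_0$.
\end{lemm}

\begin{proof}
The norm $\|\sum a_pe_p\|_*=\sum|a_p|e^{|p|}$ is submultiplicative. Let $\Pi$ be the projection
onto frequencies $|p|\le L$. On $W_L$ the operator $(2B-2D_{\bar z})^{-1}\Pi$ has norm at most
$1/L$. So for small $c$ the map
\[
r\longmapsto\alpha(2B-2D_{\bar z})^{-1}\Pi(\check U-Ur^2)
\]
is a contraction of the unit ball of functions with frequencies in $-K+\Lambda^*$. Its fixed
point $r$ is holomorphic in $(\alpha,B)$ and $\|r\|_*\le Cc$, with $C$ independent of $c$ and
$L$. Moreover
\[
(2D_{\bar z}-2B)r+\alpha(\check U-Ur^2)=\alpha(1-\Pi)(\check U-Ur^2)
=\mathcal O(Le^{-L})_{L^\infty}.
\]
With $h=B+\alpha Ur$, a direct computation now gives
\[
S^{-1}D_B(\alpha)S=\diag(2D_{\bar z}+h,\,2D_{\bar z}-\check h)
+\mathcal O(Le^{-L})_{L^2_0\to L^2_0},\qquad
S=\begin{pmatrix}1&-\check r\\ r&1\end{pmatrix}.
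\]
Let $\kappa$ be the mean of the $\Lambda$-periodic function $h$, so that
$|\kappa-B|\le Cc^2L$. We can write $h=\kappa+2D_{\bar z}g$ with $g$ periodic and
$\|g\|_\infty\le Cc^2L$. Conjugation by $\diag(e^g,e^{\check g})$ turns the diagonal operator
into $2D_{\bar z}+\kappa\sigma_3$. Its resolvent at $k$ therefore has norm at most
$e^{2Cc^2L}/d(\kappa,X_k)$. If $c$ is small and $d(\kappa,X_k)\ge e^{-L/2}$, this is at most
$e^{3L/4}$, and $D_B(\alpha)-k$ is invertible by a Neumann series.

In particular $W_L\cap\mathcal F=\emptyset$. Taking $L=|B|/2$ gives the last claim for
$|B|\ge2L_0$. For smaller $B$ it follows from Lemma \ref{l:disc}.
\end{proof}

\subsection{Resultants}
Call an entire function $f(\alpha,B)$ \emph{adapted to $k$} if its zeros lie in $\mathcal C_k$
and $f(0,\cdot)$ has a simple zero at every point of $X_k$. For $p\in X_k$ let
$B=\lambda_p(a,\eta)$ be the solution, near $a=\eta=0$, of
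\[
f(a-\eta B,B)=0,\qquad \lambda_p(0,0)=p .
\]
Put $X_k^L=\{q\pm k:q\in K+\Lambda^*,\ |q|\le\frac52L\}$. We write $[a^n\eta^m]$ for a Taylor
coefficient at $0$.

\begin{prop}\label{p:trace}
Let $f,f'$ be adapted to $k,k'$, where $k'\not\equiv\pm k$, and let $\lambda_p,\lambda'_{p'}$
be their roots. Let $\mu(\alpha,B)\ge0$ be the intersection multiplicity of $f$ and $f'$. Then
for $n\ge5$ and $m\ge0$,
\begin{equation}\label{eq:trace}
-\frac1n\binom{-n}{m}\sum_{(\alpha,B)\in\mathcal F}\frac{\mu(\alpha,B)B^m}{\alpha^{n+m}}
=\lim_{L\to\infty}\sum_{p\in X_k^L}\sum_{p'\in X_{k'}^L}
[a^n\eta^m]\log\frac{\lambda_p-\lambda'_{p'}}{p-p'} .
\end{equation}
The sum on the left converges absolutely, and
$\sum_{|\alpha|\le R}\mu=\mathcal O(R^4\log R)$. In addition, for all $n,m\ge0$,
\begin{equation}\label{eq:decay}
[a^n\eta^m]\lambda_p=\mathcal O(|p|^{1-n}),\qquad X_k\ni p\to\infty .
\end{equation}
\end{prop}

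\begin{proof}
Let $\epsilon=\min(c/5,1/(4C_0))$, let $L$ be large, and put
\[
\mathbb D=\{|a|<\epsilon L,\ |\eta|<\epsilon\},\qquad
Z=\{(a,\eta,B):(a,\eta)\in\mathbb D,\ |B|<4L,\ f(a-\eta B,B)=0\}.
\]
At a point of $Z$ with $|B|>L$ we have $(a-\eta B,B)\in W_L$. Lemma \ref{l:cone} assigns to it
a \emph{label}, the unique $p\in X_k$ with $|\kappa-p|<e^{-L/2}$. The label is locally
constant and $|B-p|\le\frac23L$.

Let $Z^L$ be obtained from $Z$ by removing the points with labels outside $X_k^L$. These
points have $|B|\ge\frac43L$, so $Z^L$ is open and closed in $Z$. On $Z^L$ we have
$|B|\le\frac{11}3L$. Thus $Z^L\to\mathbb D$ is proper with finite fibres. By Rouch\'e's theorem
each fibre has $|X_k^L|$ points, counted as zeros of $B\mapsto f(a-\eta B,B)$, and their
symmetric functions are holomorphic on $\mathbb D$.

The same argument applies to the points with one given label $p$, where $L=|p|/2$. It shows
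that $\lambda_p$ is holomorphic and bounded by $4L$ on $\mathbb D$. Cauchy's estimates give
\eqref{eq:decay}.

Define $\mathcal R(a,\eta)=\prod(\lambda-\lambda')/\prod(p-p')$. Here $\lambda,\lambda'$ run
over the fibres of $Z^L$ for $f$ and $f'$, and $p\in X_k^L$, $p'\in X_{k'}^L$. There are
$\mathcal O(L^4)$ factors and $|p-p'|$ is bounded below. So $\mathcal R$ is holomorphic on
$\mathbb D$, and
\[
\mathcal R(0,0)=1,\qquad \log|\mathcal R|\le CL^4\log L .
\]
For $x=(\alpha,B)\in\mathcal F$ put $a_x=\alpha+\eta B$. By Lemma \ref{l:cone},
$\frac34|\alpha|\le|a_x|\le\frac54|\alpha|$, and $|a_x|<\epsilon L$ implies $|B|<L$. The order
of a zero of a resultant is the sum of the intersection multiplicities above it. So by
\eqref{eq:int} the zeros of $\mathcal R(\cdot,\eta)$ are the points $a_x$ with
$|a_x|<\epsilon L$, each counted $\mu(x)$ times.

In particular $\mathcal R(0,\eta)\neq0$. Harnack's inequality then gives
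$\log|\mathcal R(0,\eta)|\ge-CL^4\log L$ for $|\eta|\le\epsilon/2$. Put $\rho=\epsilon L/2$. By
Jensen's formula, the number of zeros in $|a|\le\rho$ and the mean of $|\log|\mathcal R||$
over $|a|=\rho$ are both $\mathcal O(L^4\log L)$. With $\eta=0$ this gives the counting bound,
and hence the absolute convergence. The Poisson--Jensen formula gives
\[
[a^n]\log\mathcal R=\frac1{\pi\rho^n}\int_0^{2\pi}\log|\mathcal R(\rho e^{it},\eta)|\,e^{-int}dt
-\frac1n\sum_{|a_x|<\rho}\mu(x)\Big(\frac1{a_x^{n}}-\frac{\bar a_x^n}{\rho^{2n}}\Big).
\]
For $n\ge5$ this converges to $-\frac1n\sum\mu\,(\alpha+\eta B)^{-n}$ as $L\to\infty$,
uniformly for $|\eta|\le\epsilon/2$. Comparing coefficients of $\eta^m$ proves
\eqref{eq:trace}.
\end{proof}

\section{Proofs of Theorems \ref{t:3} and \ref{t:4}}
\label{s:pf}

\subsection{Flat bands at non-zero fields}
When $m\geq1$, points with $B=0$ do not contribute to \eqref{eq:trace}. So it suffices to find
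one such sum which is not zero. The computation is shortest at $k=0$ and $k'=M$, where the
symmetry $\mathscr E$ splits the curves.

\begin{prop}\label{p:one}
For $U=U_{\rm BM}$ there is $(\alpha,B)\in\mathcal F$ with $B\ne0$.
\end{prop}

\begin{proof}
\emph{Step 1: a scalar problem.} For $k\in\{0,M\}$ we have $X_k=K+k+\Lambda^*$. On
$\ell^2(X_k)$ define
\[
(Nx)_p=p\,x_p,\qquad (Ax)_p=\sum_{\ell=0}^2\omega^\ell x_{-p-\omega^\ell}.
\]
Suppose that $(N+\alpha A-B)x=0$ and put $\phi=\sum x_pe_p$. Then
$(2D_{\bar z}-B)\phi+i\alpha\check U\check\phi=0$. It follows that
$e_k\cdot(i\check\phi,\phi)\in L^2_0$ is annihilated by $D_B(\alpha)-k$.

So the analytic curve $\{B\in\Spec(N+\alpha A)\}$ lies in $\mathcal C_k$. It is a graph over
$\alpha$ near each point $(0,p)$, since the eigenvalues of $N$ are simple. Let $f_k$ be a
reduced entire defining function of this curve. By \eqref{eq:sym}, both $f_k(\pm\alpha,B)$ are
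adapted to $k$. For $s,s'\in\{\pm1\}$ let $\mu_{ss'}$ be the intersection multiplicity of
$f_0(s\alpha,B)$ and $f_M(s'\alpha,B)$. We claim that
\begin{equation}\label{eq:number}
\mathcal S:=\frac14\sum_{s,s'}ss'\sum_{(\alpha,B)\in\mathcal F}\mu_{ss'}(\alpha,B)\,
\frac{B}{\alpha^{6}}=\frac{7936}{1323}.
\end{equation}
The proposition follows from this.

\emph{Step 2: reduction to residues.} Write $\lambda_p(\alpha)=\lambda_p(\alpha,0)$, and denote
$\partial_\alpha$ by a dot. At $\eta=0$ we have
$\partial_\eta\lambda_p=-\lambda_p\dot\lambda_p$. Let
\[
l(\alpha,B)=\sum_{p\in X_0^L}\log(B-\lambda_p(\alpha)),\qquad
l'(\alpha,B)=\sum_{p'\in X_M^L}\log(B-\lambda'_{p'}(\alpha)),
\]
expanded in powers of $\alpha$. Let $\Res_X$ denote the sum of residues in $B$ at the points of
$X$. For $n=5$, $m=1$, formula \eqref{eq:trace} says that $\sum\mu_{11}B\alpha^{-6}$ is the
limit of the coefficient of $\alpha^5$ in
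\[
-\sum_{p,p'}\frac{\lambda_p\dot\lambda_p-\lambda'_{p'}\dot\lambda'_{p'}}
{\lambda_p-\lambda'_{p'}}
=\Res_{X_0}\big(B\,\partial_\alpha l\,\partial_Bl'\big)
+\Res_{X_M}\big(B\,\partial_\alpha l'\,\partial_Bl\big).
\]
For general $s,s'$ we replace $l,l'$ by $l(s\alpha,B)$, $l'(s'\alpha,B)$. So $\mathcal S$ is
obtained by replacing $l$ and $l'$ by their odd parts in $\alpha$.

\emph{Step 3: the odd parts.} Think of $A$ as a weighted graph, in which $p$ and $\tilde p$ are
joined by an edge of weight $\omega^\ell$ when $p+\tilde p=-\omega^\ell$. The
Rayleigh--Schr\"odinger coefficient $[\alpha^n]\lambda_p$ is a sum over closed walks of length
$n$ starting at $p$. If $n$ is odd, such a walk expresses $2p$ as a sum of $n$ numbers
$\pm\omega^\ell$, so $|p|\le n/2$. Hence for $n$ odd and $L$ large, $[\alpha^n]l$ is the same
as $[\alpha^n]\log\det(B-N-\alpha A)$ for a large finite section. This equals
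$-\frac1n\operatorname{tr}((B-N)^{-1}A)^n$, which involves only the vertices with
$|p|\le n/2$. The same applies to $l'$.

In $X_0$ the vertices with $|p|\le\frac52$ are $\omega^j$ and $-2\omega^j$. The first three
form a triangle, in which the edge opposite to $\omega^j$ has weight $\omega^j$. The only other
edges join $\omega^j$ to $-2\omega^j$, with weight $\omega^j$. Put
\[
u=(B^3-1)^{-1},\qquad v=(B^3+8)^{-1}.
\]
The sum of $(\text{weight})^2(B-p)^{-1}(B-\tilde p)^{-1}$ is $-3u$ over the edges of the
triangle and $u-4v$ over the other three. No edge is disjoint from the triangle, so for this
graph
\[
\det(1-\alpha(B-N)^{-1}A)=1+(2u+4v)\alpha^2-2u\alpha^3+c_4\alpha^4+c_6\alpha^6 .
\]
Hence the odd part of $l$ is $-\alpha^3s_3-\alpha^5s_5+\mathcal O(\alpha^7)$, where
\[
s_3=2u,\qquad s_5=-4u^2-8uv .
\]

In $X_M$ the vertices with $|p|\le\frac32$ are $-\frac12$, $p_+=1+\frac i2\sqrt3$ and
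$\bar p_+$. There is a loop of weight $1$ at $-\frac12$, and edges from $-\frac12$ to $p_+$ and
$\bar p_+$, of weights $\omega^2$ and $\omega$. With $y=B+\frac12$, the odd part of $l'$ is
$-\alpha t_1-\alpha^3t_3+\mathcal O(\alpha^5)$, where $t_1=1/y$ and
\[
t_3=\frac1{3y^3}+\frac1{y^2}\Big(\frac{\omega}{B-p_+}+\frac{\omega^2}{B-\bar p_+}\Big)
=\frac13\Big(\frac1{y^3}-\frac1y-\frac{\omega^2}{B-p_+}-\frac{\omega}{B-\bar p_+}\Big).
\]

\emph{Step 4: evaluation.} All the rational functions which now appear in Step 2 are
$\mathcal O(B^{-2})$, so $\Res_{X_0}=-\Res_{X_M}$ on them. With primes now denoting
$\partial_B$,
\[
\mathcal S=\Res_{X_M}B\,(t_1s_5'+3t_3s_3'-5s_5t_1'-3s_3t_3')=\Res_{X_M}(t_1G_5+t_3G_3).
\]
Here, using $Bu'=-3u(1+u)$ and $Bv'=-3v(1-8v)$,
\begin{align*}
G_3&=6Bs_3'+3s_3=-30u-36u^2,\\
G_5&=6Bs_5'+5s_5=u^2(124+144u)+uv(248+144u-1152v).
\end{align*}
At $B=-\frac12$ we have $u=-\frac89$, $u'=-\frac{16}{27}$, $u''=\frac{128}{81}$ and
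$v=\frac8{63}$. At $B=p_+$ we have $u=-\frac8{63}(2+i\sqrt3)$ and
$G_3=\frac1{441}(3104+656\,i\sqrt3)$. Therefore
\begin{align*}
\mathcal S&=G_5(-\tfrac12)+\tfrac16G_3''(-\tfrac12)-\tfrac13G_3(-\tfrac12)
-\tfrac23\Real\big(\omega^2G_3(p_+)\big)\\
&=-\frac{256}{1323}+\frac{128}{27}+\frac{16}{27}+\frac{1136}{1323}=\frac{7936}{1323}.\qedhere
\end{align*}
\end{proof}

To pass from one point to infinitely many we use the transcendence of $\pi$. This idea is due
to Becker--Humbert--Zworski \cite{BHZ1}, who used it to show that $\mathcal A$ is infinite.

\begin{prop}\label{p:pi}
Let $U=U_{\rm BM}$, and let $\mu\ge1$ be the intersection multiplicity of $P$ and $Q$ at the
points of $\mathcal F$. Then
$\sum_{\mathcal F}\mu\,B^m\alpha^{-n-m}\in\pi^2\,\Qb$ for all $n\ge5$, $m\ge0$.
\end{prop}

\begin{proof}
Take any $k,k'$ with $2k,\,2k',\,k\pm k'\notin\Lambda^*$. Since $(P/Q)(0,B)=\wp(B-K)$, the
functions $f=Q\wp(k)-P$ and $f'=Q\wp(k')-P$ are adapted to $k$ and $k'$. They generate the same
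ideal as $P$ and $Q$. So the left side of \eqref{eq:trace} is a non-zero rational multiple of
our sum, whatever $k$ and $k'$ are.

Let $p=q-k$ with $q\in K+\Lambda^*$. Then $\lambda_p(\alpha,0)$ is the eigenvalue of
$-\sigma_3(D_0(\alpha)-k)$ which starts from the simple eigenvalue $p$, with eigenvector
$(0,e_q)$. We index frequencies relative to $q$. The matrix of the perturbation then has
algebraic entries independent of $q$ and $k$. The differences between $p$ and the other
unperturbed eigenvalues are the non-zero elements of $\Lambda^*$ and the numbers $2(p-b)$,
$b\in K+\frac12\Lambda^*$.

Hence the Taylor coefficients of $\lambda_p(\alpha,0)$ are rational functions of $p$ over
$\Qb$, independent of $q$ and $k$, with poles in $K+\frac12\Lambda^*$. Since
$\mathcal C_k=\mathcal C_{-k}$, the same functions serve for $p=q+k$, and they also serve for
$\lambda'_{p'}$. The identity $\lambda_p(a,\eta)=\lambda_p(a-\eta\lambda_p(a,\eta),0)$ shows
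that every $[a^n\eta^m]\lambda_p$ is a rational function of this kind. By \eqref{eq:decay} it
is $\mathcal O(p^{1-n})$ at infinity.

Let $\mathscr I$ be the $\Qb$-span of the functions $(p-b)^{-i}(p'-b')^{-j}$, where
$i,j\ge1$ and $b,b'\in K+\frac12\Lambda^*$. It is closed under products and contains the
divided differences of $(p-b)^{-i}$. By partial fractions,
$(\lambda_p-\lambda'_{p'})/(p-p')$ is the sum of an element of $1+\eta\,\Qb[[\eta]]$ and a
series without constant term whose coefficients lie in $\mathscr I$. Since $n\geq 1$, the
summand on the right of \eqref{eq:trace} is a fixed element of $\mathscr I$. Thus the right
side is a fixed $\Qb$-linear combination of products $E_{i,b}(k)E_{j,b'}(k')$, where
\[
E_{i,b}(k)=\lim_{L\to\infty}\sum_{p\in X_k^L}(p-b)^{-i}.
\]

We now compute these limits. Sums of $q^{-1}$ and $q^{-2}$ over
$\{q\in K+\Lambda^*:|q|\le R\}$ vanish by rotational symmetry. Hence, locally uniformly away
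from the poles,
\[
\lim_{R\to\infty}\sum_{|q|\le R}\frac1{x-q}
=\sum_q\Big(\frac1{x-q}+\frac1q+\frac x{q^2}\Big)=\zeta(x-K)+\zeta(K).
\]
The last equality holds because both sides have the same second derivative and vanish to
second order at $0$. For the hexagonal lattice, Legendre's relation shows that
$\zeta(x)-c_*\bar x$ is periodic, where $c_*=\pi/|\CC/\Lambda^*|=2\pi/(3\sqrt3)$. By rotational
symmetry this function vanishes at $K$. Since $\varpi=b-K\in\frac12\Lambda^*$,
\[
E_{1,b}(k)=-\zeta(\varpi+k)-\zeta(\varpi-k)-2\zeta(K)=-2c_*\bar b\in\pi\,\Qb .
\]
For $i\ge2$, differentiation in $x$ shows that $E_{i,b}(k)$ is a constant multiple of
$\wp^{(i-2)}(k+\varpi)$.

The functions $1$ and $\wp^{(j)}(\cdot+\varpi)$, for $j\ge0$ and
$\varpi\in\frac12\Lambda^*/\Lambda^*$, are linearly independent. Our combination does not
depend on $(k,k')$, so it equals the sum of its terms with $i=j=1$. These lie in $\pi^2\Qb$.
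\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
The two bounds follow from Lemma \ref{l:cone} and from Proposition \ref{p:trace}, applied to
the functions $f,f'$ of the last proof. Suppose that $\mathcal F'=\mathcal F\cap\{B\ne0\}$ is
finite, and put $\xi=B\alpha^{-6}\neq0$ at its points. By Proposition \ref{p:pi} with $n=5m$,
the rational function
\[
\frac1{\pi^{2}}\sum_{\mathcal F'}\frac{\mu\,\xi}{1-\xi t}
=\sum_{m\ge1}\Big(\frac1{\pi^{2}}\sum_{\mathcal F}\mu\,B^m\alpha^{-6m}\Big)t^{m-1}
\]
has algebraic Taylor coefficients. It therefore belongs to $\Qb(t)$, and its residues are
algebraic. By Proposition \ref{p:one} it has a pole. The residue there is $-\pi^{-2}$ times a
positive integer, which is a contradiction.
\end{proof}

\subsection{The first magic angle}

\begin{proof}[Proof of Theorem \ref{t:4}{\rm(i)}]
Let $\alpha=\alpha_*<0.6$ and write
\[
v=e_Ku_{-K}=\Big(\sum_{p\in\Lambda^*}a_pe_p,\ \sum_{q\in-K+\Lambda^*}b_qe_q\Big).
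\]
Up to a factor this is the protected state, so $v(\omega z)=v(z)$ \cite[Theorem 1]{Zw}. That
is, $a_{\omega p}=a_p$ and $b_{\omega q}=b_q$. The function $\mathscr Eu_{-K}$ is a non-zero
multiple of $u_K$. As $u_K$ and $u_{-K}$ are pointwise parallel,
$v_1\check v_1+v_2\check v_2=0$. By \eqref{eq:G}, $g_0$ is therefore a non-zero multiple of
\[
\int_{\CC/\Lambda}(v_1\check v_1-v_2\check v_2)\,dm=2\,|\CC/\Lambda|\sum_pa_p^2 .
\]
We show that the term $a_0^2$ dominates this sum. The equation $(2D_{\bar z}+\alpha V)v=0$
reads
\begin{equation}\label{eq:ab}
p\,a_p=i\alpha\sum_\ell\omega^\ell b_{p-\omega^\ell},\qquad
q\,b_q=i\alpha\sum_\ell\omega^\ell a_{q+\omega^\ell}.
\end{equation}
Put $S=\omega a_{\omega-1}+\bar\omega a_{\bar\omega-1}$. The equations at $q=-1$, $q=2$ and
$p=\omega^{\pm1}-1$ give
\begin{gather*}
b_{-1}=-i\alpha(a_0+S),\qquad 2b_2=i\alpha(a_3+S),\\
S=i\alpha\Big(\frac{\omega\,b_{\omega-2}}{\omega-1}
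+\frac{\bar\omega\,b_{\bar\omega-2}}{\bar\omega-1}-b_2\Big).
\end{gather*}
The coefficient $b_{-1}$ drops out of the last formula because $\omega^2/(\omega-1)$ is purely
imaginary.

Let $X,Z$ be the $\ell^2$ norms of $a$ on $\{|p|=\sqrt3\}$ and $\{|p|\ge3\}$. Let $y,Y$ be
those of $b$ on $\{|q|=2\}$ and $\{|q|\ge\sqrt7\}$, and let $s=\sqrt3\,|S|$. Each $p$ with
$|p|=\sqrt3$ has one neighbour $p-\omega^\ell$ of each of the moduli $1,2,\sqrt7$, and the six
neighbours of modulus $\sqrt7$ are distinct. Each $q$ with $|q|=2$ has exactly one neighbour
with $|p|\ge3$, namely $\frac32q$. The sums in \eqref{eq:ab} define operators of norm at most
$3$. Hence
\begin{gather*}
y\le0.3(Z+s),\qquad s\le0.6y+0.5Y,\qquad Z\le0.2(y+3Y),\qquad Y\le0.23(X+3Z),\\
X\le\tfrac{0.6}{\sqrt3}\big(\sqrt6\,|b_{-1}|+\sqrt2\,y+Y\big)\le0.51|a_0|+0.3s+0.5y+0.35Y .
\end{gather*}
The first three inequalities give $y\le0.44Y$, $Z\le0.69Y$ and $s\le0.77Y$. The fourth then
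gives $Y\le0.44X$, and the fifth gives $X\le0.79|a_0|$. So $Z\le0.24|a_0|$. In particular
$a_0\neq0$, since otherwise $v=0$. We conclude that
$|\sum a_p^2|\ge|a_0|^2-X^2-Z^2\ge0.3|a_0|^2>0$.
\end{proof}

\subsection{Deforming the potential}

\begin{proof}[Proof of Theorem \ref{t:4}{\rm(ii)} and {\rm(iii)}]
We deform the zero mode and read off the potential from it. Start with $U=U_{\rm BM}$,
$\alpha_*$ and $u_0=(\psi,\varphi)$. By \eqref{eq:sym}, $\varphi=\pm i\check\psi$, and we can
normalize $u_0$ so that $\mathscr M\psi=\psi$ and $\mathscr M\varphi=-\varphi$. These functions
are real analytic, so the open set $\{\psi\varphi\neq0\}$ is dense.

Call $f\in C^\infty(\CC/\Lambda)$ \emph{admissible} if it is supported in that set,
$f(\omega z)=f(z)$ and $\mathscr Mf=f$. For such $f$ put
\[
U_f=e^{f-\check f}\Big(U-\frac{\psi}{\alpha_*\varphi}\,2D_{\bar z}f\Big),\qquad
u^f=(e^f\psi,\,e^{\check f}\varphi).
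\]
Then $U_f$ satisfies \eqref{eq:U}. With $V_f$ the corresponding matrix,
$(2D_{\bar z}+\alpha_*V_f)u^f=0$: the first row is the definition of $U_f$, and the second
follows because $u^f$ is an eigenvector of $\mathscr E$.

The kernel is spanned by $u^f$. Indeed, if $v$ is in the kernel, then $\det(u^f,v)$ is entire,
periodic and zero at $0$, so it vanishes. By \eqref{eq:u0}, $v$ is $u^f$ times an elliptic
function with at most one simple pole per cell, and such a function is constant. By
\eqref{eq:det}, \eqref{eq:simple} and \eqref{eq:dE} at $k=0$, $\alpha_*$ is simple for $U_f$
provided that
\[
g_1(f):=-\alpha_*[V_fu^f,u^f]=\int_{\CC/\Lambda}e^{f+\check f}
\big(\varphi\,2D_{\bar z}\psi-\psi\,2D_{\bar z}\varphi
+\psi\varphi\,2D_{\bar z}(f-\check f)\big)\,dm\neq0 .
\]
The integral \eqref{eq:g0} for $u^f$ is given by
\[
ig_0(f)=\int_{\CC/\Lambda}\rho\,e^{f+\check f}dm,\qquad \rho=i\wp_\Lambda\psi\varphi .
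\]
The function $\rho$ is even, and is invariant under $\Omega$ and $\mathscr M$. We use the even
part of $f$ to make $g_0$ vanish, and the odd part to keep $g_1\neq0$.

Choose $z_0\notin\Lambda$ with $\rho(z_0)\ne0$ whose orbit in $\CC/\Lambda$ under
$z\mapsto-\omega z$ and $z\mapsto-\bar z$ has $12$ points. Let $\chi\ge0$ be a smooth bump
function with small support near $z_0$, so that $I=\int\rho\chi\,dm\ne0$. For
$c\in\CC\setminus\RR$, extend $\frac12\log(1+c\chi)$ by symmetry to an even admissible function
$f_c$. Then
\[
ig_0(f_c)=ig_0(0)+12\Real(cI),\qquad ig_0(0)\in\RR\setminus\{0\},
\]
by part (i). This vanishes on a real line which misses $c=0$. So it vanishes at some
$c_0\notin\RR$.

The periodic function $e^{2f_{c_0}}\psi\varphi$ vanishes at $0$ but not identically, so it is
not holomorphic. Thus $\xi=2D_{\bar z}(e^{2f_{c_0}}\psi\varphi)\not\equiv0$. The function $\xi$
is odd and $\Omega$-invariant, and $\mathscr M\xi=-\xi$. Hence
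$h=i\chi_1(|\psi\varphi|^2)\bar\xi$ is odd and admissible for any smooth $\chi_1\ge0$ vanishing
near $0$, and we can choose $\chi_1$ so that $\int h\xi\,dm\ne0$. Adding $th$, $t\in\RR$, to
$f_{c_0}$ leaves $g_0$ unchanged and changes $g_1$ by $-2t\int h\xi\,dm$. Fix $t$ for which
$g_1\neq0$.

Let $U_s$ be the potential given by $f=f_{c_0+s\bar I}+th$, for small real $s$. For it
$\alpha_*$ is simple, and $ig_0=12|I|^2s$.

For $k\in\{0,M\}$ consider the Grushin problem for $U_0$ at $(\alpha_*,0,k)$. The scalar
$E_{-+}$ depends holomorphically on $\alpha$, on $B$ and on the potential $W\in L^\infty$, and
$\partial_\alpha E_{-+}\ne0$. So for $W$ uniformly close to $U_0$, the curve $\mathcal C_k$
near $(\alpha_*,0)$ is a graph $\alpha=\alpha_k(B;W)$, holomorphic in $(B,W)$. Let $W$ satisfy
\eqref{eq:U}. By \eqref{eq:sym} and uniqueness, $\alpha_k$ is real for real $B$. By
\eqref{eq:det} and \eqref{eq:simple}, $\alpha_0(0;W)=\alpha_M(0;W)$ is a simple magic value.
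From \eqref{eq:dE}, \eqref{eq:G} and $[\sigma_3u_0,u_0]=0$ we obtain
\begin{equation}\label{eq:split}
\alpha_M(B;W)-\alpha_0(B;W)=\beta(W)B+\mathcal O(B^2),\qquad
\beta(W)=-\frac{2g_0}{[Vu_M,u_{-M}]}\in\RR,
\end{equation}
where the last quotient is computed for $W$. The function $\beta(U_s)/s$ extends continuously
to $s=0$ and does not vanish. So $\beta(U_{s_0})$ and $\beta(U_{-s_0})$ have opposite signs for
a small $s_0>0$.

Let $W_s$ be the truncation of the Fourier series of $U_s$ to $|p|\le R$. It satisfies
\eqref{eq:U}, and $W_s\to U_s$ uniformly in $z$ and $|s|\le s_0$ as $R\to\infty$. Fix $R$ so
large that $\beta(W_{\pm s_0})$ still have opposite signs. Then $\beta(W_s)=0$ for some $s$,
and this proves (ii).

For small real $B\neq0$, the left side of \eqref{eq:split} with $W=W_s$ is real and has
opposite signs at $s=\pm s_0$. So for some $s$ there is a real $\alpha$ with
$(\alpha,B)\in\mathcal C_0\cap\mathcal C_M$. By Theorem \ref{t:1} this intersection is
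$\mathcal F$, which proves (iii).
\end{proof}

\end{document}
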